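\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Eh}{\widehat{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtimes}{d^\times\!}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
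\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Hecke's integral formula for prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hecke's integral formula, in the relative form due to Yamamoto and Bekki,
writes a partial zeta function of an extension $K/F$ of number fields
as the integral of an Eisenstein series over a compact torus.
We extend it to all semisimple algebras, and to all regular prehomogeneous
vector spaces which are absolutely irreducible or of parabolic type,
whenever the coefficients of their zeta functions are finite.
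The integral, now divergent, is regularized by an explicit differential
operator and a truncation. We also show that the formula fails
for a reducible space of dimension five.
\end{abstract}

\section{Introduction}
Let $K$ be a number field and $\frA$ a fractional ideal.
Hecke \cite{Hecke} observed that the partial zeta function attached to $\frA$
can be recovered by averaging Epstein's zeta function over the lattices
$u\frA$, where $u$ runs through a compact torus.
Yamamoto \cite{Yamamoto} found a relative version for any quadratic
extension $K/F$. It can be written as
\begin{equation}\label{eq:Classical}
\xi_K(s,\frA)=\int_{K_\R^\times/F_\R^\times U_K}\Eh(u\frA,s)\,\dtimes u,
\end{equation}
where $\xi_K$ is the completed partial zeta function, $U_K$ is the unit group,
and $\Eh$ is the completed Eisenstein series over $F$.
Bekki \cite{Bekki} proved such a formula for extensions of any degree.
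An adelic form goes back to Wielonsky \cite{Wielonsky}.

The pair $(K^\times,K)$ is the simplest prehomogeneous vector space, and
both sides of (\ref{eq:Classical}) have analogues for the others.
The proofs just cited are unfoldings which use two special features of
this pair: the domain of integration is compact,
and every nonzero rational vector lies in the open orbit.
In general the integral diverges, and the Eisenstein series contains
infinitely many singular terms which do not appear in the zeta function.
For the algebra $F\times F$ one can subtract constant terms,
as in Zagier \cite{Zagier}.
Levy \cite{Levy}, Sakellaridis \cite{Sakellaridis} and Zydor \cite{Zydor}
have given general ways of assigning a value to divergent integrals of
this kind. Their general theorems do not compute the value, and they show it
to be invariant only when certain critical exponents are absent.

Here we compute the value, with or without critical exponents.
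Let $V$ be a vector space over $F$, and $\bG\subset\GL(V)$ a connected
reductive group containing the scalars.
Suppose that $(\bG,V)$ is a regular prehomogeneous vector space, that is,
there is an open orbit $V\setminus S$ with reductive stabilizers.
A lattice $\Lambda\subset V$ with stabilizer $\Gamma$ has a completed
Sato--Shintani zeta function $\xi(s,\Lambda)$, provided that
\begin{itemize}
\item[(A)] for every rational $x\notin S$, the group $\bG_x^\circ$
has no nontrivial character defined over $F$.
\end{itemize}
If (A) fails, some coefficients of the Dirichlet series are infinite.
Put $X=\bG(F_\R)/F_\R^\times\Gamma$. We shall define an exhaustion of $X$
by compact sets $X_R$, and an explicit differential operator $D_s$ on $X$
for which $p(s):=D_s1$ is a nonzero polynomial in $s$.

\begin{thm}[=Theorem \ref{thm:HIF} and Proposition \ref{prop:Cases}]
Assume {\rm(A)}, and suppose that $(\bG,V)$ is absolutely irreducible,
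or of parabolic type, or equal to $(B^\times,B)$ for a semisimple
$F$-algebra $B$. Then, for all $s\in\C$,
\[p(s)\,\xi(s,\Lambda)=\lim_{R\to\infty}\int_{X_R}D_s\Eh(g\Lambda,s)\,dg.\]
\end{thm}

When $B$ is a field, $X$ is compact and $D_s$ is multiplication by $p(s)$,
so that we get back (\ref{eq:Classical}) in every degree.
For any semisimple algebra the integral converges absolutely over $X$.
What the proof needs from the three classes of spaces is the condition
\begin{itemize}
\item[(C)] for every geometric point $x\in S$, the trace does not vanish
on the Lie algebra of $\bG_x$.
\end{itemize}
This is a form of Euler homogeneity of $S$ (compare \cite{GMS}).
We show that under (C) the singular terms contribute nothing to the integral.
This holds for any reductive $\bG$, prehomogeneous or not, if $S$ is taken to be
the null cone (Theorem \ref{thm:Singular}).

One would like to have the formula for every regular prehomogeneous
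vector space satisfying (A), but this is false.
Proposition \ref{prop:Counter} gives a space for which
the integral converges absolutely and differs from
the zeta function by an explicit product of three Riemann zeta functions.
We do not know whether the formula fails whenever (C) does.

The idea of regularizing a theta integral by a central differential operator
is due to Kudla and Rallis \cite{KR}, and our truncation is modelled on that of
Arthur \cite{Arthur}. Asymptotics of theta series such as
Lemma \ref{lem:Poisson} appear in \cite{Levy,Sakellaridis}, and
Lemma \ref{lem:Vanishing} follows the method of Bruhat \cite{Bruhat}.
The convergence and the continuation of $\xi(s,\Lambda)$ are known
\cite{SS,Saito,FL}, although we do not use them.

\bigbreak

In \S2 we construct $D_s$ and $X_R$, and treat the singular terms.
In \S3 we deduce the integral formula, verify (C) in the three cases,
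and give examples and the counterexample.

\subsection{Notation}
For a number field $F$ we write $O_F$ for its integers, $U_F$ for its units,
$F_\R=F\otimes_\Q\R$ and $T_F=F_\R^\times$.
If $\bG$ is a connected reductive $F$-group, then $G=\bG(F_\R)$, $\frg$ is
the real Lie algebra of $G$, and $Z(\frg)$ is the centre of the complexified
enveloping algebra. For a representation $V$ we put $V_\R=V\otimes_\Q\R$.
Traces and determinants of elements of $\frg$ and $G$ are taken over $\R$,
and on $V_\R$ unless another space is indicated.
For $\Phi$ in the Schwartz space $\cS(V_\R)$ we put $\Phi^g(x)=\Phi(gx)$,
and $Y\in\frg$ acts by $Y\Phi=\frac{d}{dt}\Phi^{\exp(-tY)}|_{t=0}$.
The same formulas define the actions on functions on $G$.

Fix a minimal parabolic $F$-subgroup $P_0$ and a maximal split torus in it.
Let $\fra\subset\frg$ be the real span of the cocharacters of this torus,
with a Weyl invariant inner product.
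Let $\fra^+$ be the closed positive chamber, $\Delta$ the set of simple roots,
and $\varpi_\alpha$ ($\alpha\in\Delta$) the fundamental weights.
For a standard parabolic $P=LN$, let $\Delta^P$ be the set of simple roots
of $L$ and $\fra_P$ their common kernel. We put $\fra_P^+=\fra_P\cap\fra^+$,
and write $H_P$ for the orthogonal projection of $H\in\fra$ to $\fra_P$.
For a maximal compact subgroup $\mathcal K$ in good position, every $g\in G$
has the form $ke^{-H}p$ with $k\in\mathcal K$, $H\in\fra$, $p\in P_0^1$.
Here $P_0^1$ is the common kernel in $P_0(F_\R)$ of the $|\N_{F/\Q}\chi|$,
for $\chi$ an $F$-character. We put $H_0(g)=H$.

For $\lambda\in\fra$, the symbols $V_+(\lambda)$, $V_0(\lambda)$,
$V_-(\lambda)$, $V_{\ge0}(\lambda)$ denote the sums of the weight spaces
on which $\lambda$ has the indicated sign.
They are $F$-subspaces, and we use the same symbols for their real spans.
The subspaces $\frg_+(\lambda)$ etc.\ are defined similarly.

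\section{The Eisenstein series and its singular part}
Let $V$ be an $F$-vector space of dimension $n$, and $\bG\subset\GL(V)$
a connected reductive group containing the scalars.
We write $\one\in\fra$ for the identity of $V$.
No open orbit is assumed in this section.

\subsection{The Eisenstein series}
Let $\Lambda\subset V$ be an $O_F$-lattice of covolume $\vol(\Lambda)$,
and $\Gamma$ its stabilizer in $\bG(F)$. We choose Haar measures and
normalize the measure on $X=G/T_F\Gamma$ by
$\int_{G/\Gamma}=\int_X\int_{T_F/U_F}$.
For $\Sigma\subset V$ and $\Phi\in\cS(V_\R)$, put
\[\theta^\Sigma_\Phi(g)=\sum_{x\in\Lambda\cap\Sigma}\Phi(gx),
\qquad\theta_\Phi=\theta_\Phi^V.\]

\begin{defn}
The \emph{Eisenstein series} is the function on $X$ given by
\[\Eh(g\Lambda,s;\Phi)=\vol(\Lambda)^s\int_{T_F/U_F}
\bigl(\theta_\Phi(tg)-\Phi(0)\bigr)\,|\det tg|^s\,\dtimes t\qquad(\re s>1).\]
\end{defn}

It continues meromorphically by Poisson summation. For a Gaussian $\Phi$
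it is a gamma factor times
$\sum_{x\in(\Lambda\setminus0)/U_F}\vol(g\Lambda)^s\|gx\|^{-ns}$,
where $\|\cdot\|$ is the product of the normalized Euclidean norms at the
infinite places. For $n=2$ this is the series of \cite{Yamamoto}.

Let $S\subset V$ be the \emph{null cone}, that is, the variety of common zeros
of the polynomials $f$ with $f(gx)=\det_F(g)^kf(x)$ for some $k\ge1$.
Condition (C) will refer to this $S$.
Replacing $\theta_\Phi$ by $\theta_\Phi^S$ in the definition, we obtain the
\emph{singular part} $\Eh^S$.
By letting $t\to\infty$ in $f(e^{-t\lambda}x)$, we see the following.

\begin{lem}\label{lem:Cone}
If $\tr\lambda<0$, then $V_{\ge0}(\lambda)\subset S$.
If $\tr\lambda=0$, $x\in V_0(\lambda)$ and $y\in V_+(\lambda)$,
then $x+y\in S$ if and only if $x\in S$.
\end{lem}

Write $\mu\preceq\lambda$ if $V_+(\mu)\subset V_+(\lambda)$ and
$V_-(\mu)\subset V_-(\lambda)$. The next lemma holds for any representation
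$V$ and any $\Z$-lattice $\Lambda\subset V$.

\begin{lem}\label{lem:Poisson}
Let $g=ue^{-H}$, with $H\in\fra$ and $u$ in a fixed compact subset of $G$.
\begin{enumerate}
\item We have $\sum_{x\in\Lambda}|\Phi(gx)|\ll e^{\tr(H|V_+(H))}$.
\item Let $\mu\preceq\lambda\ne0$, and suppose that $\Sigma\cap V_{\ge0}(\mu)$
is stable under translation by the rational points of $V_+(\mu)$.
Put $\Lambda_+=\Lambda\cap V_+(\mu)$.
For $H$ in a small conical neighbourhood of $\lambda$ and every $m$, we have
\[\theta^\Sigma_\Phi(g)=\frac1{\vol(\Lambda_+)}
\sum_{x\in(\Lambda\cap\Sigma\cap V_{\ge0}(\mu))/\Lambda_+}\,
\int_{V_+(\mu)}\Phi\bigl(g(x+y)\bigr)dy+O(e^{-m\|H\|}).\]
\end{enumerate}
The implied constants are continuous seminorms of $\Phi$.
\end{lem}
\begin{proof}
For (1), enlarge $\Lambda$ to a direct sum of lattices in the weight spaces.

In (2), the weights of $V_+(\mu)$ are $\ge\eps\|H\|$ at $H$, those of
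$V_-(\mu)$ are $\le-\eps\|H\|$, and all weights are $O(\|H\|)$.
The $V_-(\mu)$-components of $\Lambda$ form a lattice. Hence, for
$x\in\Lambda\setminus V_{\ge0}(\mu)$, the length of $gx$ is
$\gg e^{\eps\|H\|}$ and also $\gg e^{-C\|H\|}\|x\|$.
The sum of $|\Phi(gx)|$ over such $x$ is therefore $O(e^{-m\|H\|})$.
The other terms form a union of cosets of $\Lambda_+$, and we apply Poisson
summation to each coset. The zero frequency gives the main term.
The other frequencies have length $\gg e^{\eps\|H\|}$ after rescaling by $e^H$.
Since the partial Fourier transform of $\Phi^u$ is a Schwartz function,
while the Jacobian and the sum over the cosets cost only $e^{C\|H\|}$,
they contribute $O(e^{-m\|H\|})$.
\end{proof}

\subsection{The differential operator}\label{subsec:Operator}
For $\lambda\in\fra^+$, define a surjection
$J_\lambda\colon\cS(V_\R)\to\cS(V_0(\lambda))$ and a number $e(\lambda)$ by
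\[J_\lambda\Phi(x)=\int_{V_+(\lambda)}\Phi(x+y)\,dy,\qquad
e(\lambda)=\tr\bigl(\lambda|V_+(\lambda)\bigr)
-\tr\bigl(\lambda|\frg_+(\lambda)\bigr).\]
If $\mu\preceq\lambda$, then $J_\lambda$ factors through $J_\mu$.
Put $\frn=\frg_+(\lambda)$ and $\frl=\frg_0(\lambda)$.
A change of variables gives
\begin{equation}\label{eq:Equivariance}
J_\lambda Y=0\quad(Y\in\frn),\qquad
J_\lambda Y=\bigl(Y+\tr(Y|V_+(\lambda))\bigr)J_\lambda\quad(Y\in\frl).
\end{equation}
Every $z\in Z(\frg)$ is congruent modulo $\frn\,U(\frg_\C)$ to some
$z_\frl\in Z(\frl)$. Thus
\begin{equation}\label{eq:Descent}
J_\lambda z=J_\lambda z_\frl=z_LJ_\lambda\quad\text{for some }z_L\in Z(\frl).
\end{equation}

The weights of $V$ cut $\fra^+$ into pointed polyhedral cones,
and $e$ is linear on each of them. Choose a generator of every extreme ray
of these cones, and call these vectors the \emph{edges}.
We say that $\lambda$ is \emph{critical} if $\tr\lambda=e(\lambda)=0$.

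Take a Cartan subalgebra of $\frg_\C$ containing $\fra$, with Weyl group $W$.
Choose positive roots compatible with $P_0$, and let $\rho$ be their half sum.
For an edge $\lambda$, let $D_\lambda\in Z(\frg)$ be the element whose
Harish-Chandra polynomial is
\[\nu\longmapsto\prod_{\mu\in W\lambda}
\bigl(e(\lambda)+\rho(\lambda)-\nu(\mu)\bigr).\]

\begin{defn}
Let $D$ be the product of the $D_\lambda$ over the edges with
$\tr\lambda\ne0$ or $e(\lambda)>0$. For a function $\varphi$ on $X$, put
$D_s\varphi=|\det|^sD\bigl(|\det|^{-s}\varphi\bigr)$, and let $p(s)=D_s1$.
\end{defn}

\begin{prop}\label{prop:Operator}
We have $J_\lambda D=0$ for every $\lambda\in\fra^+$ with
$\tr\lambda\ne0$ or $e(\lambda)>0$. Moreover,
\[p(s)=\prod_\lambda\prod_{\mu\in W\lambda}
\bigl(e(\lambda)+\rho(\lambda)-\rho(\mu)-s\tr\lambda\bigr),\]
with $\lambda$ running over the edges used in $D$,
and this polynomial is not zero.
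\end{prop}
\begin{proof}
Let $\lambda$ be an edge and $a=\tr(\lambda|V_+(\lambda))=e(\lambda)+2\rho(\lambda)$.
The Harish-Chandra polynomial of $(D_\lambda)_\frl$ is obtained from
that of $D_\lambda$ by replacing $\nu$ with $\nu-\rho_\frn$, where $\rho_\frn$
is the half sum of the roots in $\frn$.
The factor with $\mu=\lambda$ becomes $a-\nu(\lambda)$.
Hence $(D_\lambda)_\frl=(a-\lambda)z'$ with $z'\in Z(\frl)$,
and $J_\lambda D_\lambda=0$ by (\ref{eq:Equivariance}) and (\ref{eq:Descent}).

A general $\lambda$ is a positive combination of edges $\mu\preceq\lambda$
of one cone. If $\tr\lambda\ne0$ or $e(\lambda)>0$, then one of these edges
occurs in $D$, so that $J_\lambda D=0$.

The algebra $\frg$ acts on $|\det|^{-s}$ by the character $s\tr$,
whose infinitesimal character is $s\tr+\rho$. This gives $p(s)$.
Since $\rho(\mu)\le\rho(\lambda)$, no factor vanishes identically.
\end{proof}

In particular $D\Phi(0)=0$, as we see by taking $\lambda=-\one$.
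Since $D$ commutes with $G$, Lemma \ref{lem:Poisson} with
$\mu=\lambda=\pm\one$ shows that $\theta_{D\Phi}(tg)$ decreases rapidly
in $t\in T_F/U_F$. Hence
\begin{equation}\label{eq:Mellin}
D_s\Eh(g\Lambda,s;\Phi)=\vol(\Lambda)^s\int_{T_F/U_F}
\theta_{D\Phi}(tg)\,|\det tg|^s\,\dtimes t
\end{equation}
is entire. For $\re s>1$ the same formula relates $D_s\Eh^S$ and
$\theta^S_{D\Phi}$.

\subsection{Truncation}\label{subsec:Truncation}
In the definitions and the lemma below, $\bG$ may be any connected reductive
group and $\Gamma$ any arithmetic subgroup.
By a \emph{height} we mean a family of maps $H(\cdot,P')\colon G\to\fra$,
indexed by the minimal parabolic $F$-subgroups $P'$, such that:
\begin{itemize}
\item $H(g,c^{-1}P_0c)-H_0(gc^{-1})$ is independent of $g$,
for each $c\in\bG(F)$;
\item $H(g\gamma,\gamma^{-1}P'\gamma)=H(g,P')$ for $\gamma\in\Gamma$;
\item for standard $P$, the projection $H(g,P')_P$ depends only on $g$ and
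the conjugate of $P$ containing $P'$.
\end{itemize}
To construct one, take a $\Gamma$-stable rational lattice $\frg_\Z$ and a
$\mathcal K$-invariant norm on $\frg$. Require $H(g,P')_G=H_0(g)_G$.
For each maximal standard $P$, require that $\exp(-\tr(H(g,P')|\frn_P))$
be the covolume of $\Ad(g)(\frn'\cap\frg_\Z)$, where $\frn_P$ and $\frn'$
are the nilradicals of $P$ and of its conjugate containing $P'$.
A height restricts to a height on a standard Levi subgroup $L$,
relative to the projection $\Gamma_L$ of $\Gamma\cap P$.

Fix a large $c_0$, and call $(g,P')$ \emph{reduced} if
$\alpha(H(g,P'))\ge-c_0$ for all $\alpha\in\Delta$.
We use two facts from reduction theory \cite[\S\S12--15]{Borel}.
\begin{itemize}
\item[(R1)] Every $g$ belongs to a reduced pair $(g,P')$.
Modulo $\Gamma$, we can then write $g=ke^{-H}pc$ with $H=H(g,P')+O(1)$,
with $p$ in a compact subset of $P_0^1$, and with $c$ in a finite subset
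of $\bG(F)$ such that $P'=c^{-1}P_0c$.
\item[(R2)] There is $c_1=c_1(c_0)$ with the following property.
If $(g,P')$ and $(g,P'')$ are reduced, then $\|H(g,P')-H(g,P'')\|\le c_1$,
and $P'$, $P''$ lie in the same conjugate of the standard parabolic $Q$ with
$\Delta^Q=\{\alpha\mid\alpha(H(g,P'))\le c_1\}$.
\end{itemize}
In (R1) the element $ke^{-H}pe^H$ stays bounded, so that Lemma \ref{lem:Poisson}
applies to the lattices $c\Lambda$. Also, the Haar measure is
$\ll e^{-\tr(H|\frg_+(H))}dk\,dH\,dp$.

\begin{defn}
Let $\frb$ be a subspace of $\fra_G$, and $\delta>0$.
A $\frb$-invariant Borel function $\zeta$ on $\fra$ with $|\zeta|\le1$ is
\emph{$\delta$-flat} if
\begin{itemize}
\item[(F1)] $\zeta(H)=0$ when $\dist(H,\fra^+)\le\delta$ and
$\dist(H,\frb)\ge1/\delta$;
\item[(F2)] $\zeta(H)=\zeta(H_P)$ when $P$ is standard and
$\dist(H,\fra_P^+)\le\delta$.
\end{itemize}
A set is \emph{flat} if its characteristic function is $\delta$-flat
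for some $\delta$. For a $\delta$-flat $\zeta$ and large $R$, we put
\[\zeta_R(g)=\zeta\bigl(H(g,P')/R\bigr)\qquad\bigl((g,P')\text{ reduced}\bigr).\]
\end{defn}

In (R2), both heights lie within $O(1)$ of $\fra_Q^+$ and have the same
projection to $\fra_Q$. So $\zeta_R$ is a well-defined function on
$G/\Gamma e^\frb$ once $R$ is large in terms of $\delta$ and $c_0$,
and it is then independent of $c_0$.
Fix $T$ in the interior of $\fra^+$.

\begin{lem}\label{lem:Flat}
The set $\Pi=\{H\mid\varpi_\alpha(H)\le\varpi_\alpha(T)
\text{ for all }\alpha\in\Delta\}$ satisfies {\rm(F2)} for small $\delta$.
Every $\lambda\in\fra^+$ has flat neighbourhoods which are
arbitrarily small modulo $\frb$.
\end{lem}
\begin{proof}
For $\alpha\in\Delta^P$, the weight $\varpi_\alpha$ is the sum of the fundamental
weight $\varpi_\alpha^P$ of the Levi subgroup and a nonnegative combination
of the $\varpi_\beta$, $\beta\notin\Delta^P$.
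If $H-H_P$ is small, then $\varpi_\alpha^P(H)\le\varpi_\alpha^P(T)$.
So $H\in\Pi$ is equivalent to the inequalities for $\beta\notin\Delta^P$,
which involve only $H_P$.

Next, let $P$ be the parabolic with Lie algebra $\frg_{\ge0}(\lambda)$.
Consider the set defined by
\[\dist(H,\lambda+\frb)\le r,\quad\dist(H_P,\lambda+\frb)\le r/2,\quad
\varpi_\alpha^P(H)\le r'\varpi_\alpha^P(T)\ \ (\alpha\in\Delta^P).\]
If $r'$ is small compared with $r$, then near $\fra^+$ the first condition
follows from the others.
For small $r$ the set stays away from $\fra_Q^+$ unless $Q\subset P$.
For $Q\subset P$, (F2) follows from the first assertion
applied to the Levi subgroup.
\end{proof}

Returning to $\bG\subset\GL(V)$, let $X_R$ be the set of $g\in X$ such that
$H=H(g,P')$ satisfies $H/R\in\Pi$ and $\dist(H_G,\R\one)\le R$
for reduced $(g,P')$. These sets are compact, and they exhaust $X$.

\subsection{Distributions supported on conical points}
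Let $\tau$ be a real character of the Lie algebra $\frg$.
We call $x\in V_\R$ \emph{conical} if $\tau$ does not vanish on
the stabilizer $\frg_x$.

\begin{lem}\label{lem:Vanishing}
Let $S_0\subset V_\R$ be a real algebraic set of conical points,
and $\kappa'$ a complex linear form on $\frg$.
Let $t_s$ be a holomorphic family of distributions supported on $S_0$,
with $s$ in a connected open set. Suppose that
$t_s(Y\Phi)=(s\tau(Y)+\kappa'(Y))\,t_s(\Phi)$ for all $Y\in\frg$.
Then $t_s=0$.
\end{lem}
\begin{proof}
We may restrict $s$ to a small disc, so that the order of $t_s$ is locally
bounded, uniformly in $s$. Let $Z$ be the closure of the union of the supports,
and suppose that $Z\ne\emptyset$.
Choose algebraic sets $S_0\supset S_1\supset\dots\supset\emptyset$
such that each $S_j\setminus S_{j+1}$ is a manifold on which $\dim\frg_x$ is
locally constant. Take the last $j$ with $Z\subset S_j$,
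and a point $x_0\in Z\setminus S_{j+1}$.
Near $x_0$, the set $M=S_j\setminus S_{j+1}$ contains $Z$ and is
defined by the vanishing of local coordinates $y_1,\dots,y_r$.

The $\frg_x$ form a vector bundle on $M$. So near $x_0$ there is a smooth
$\frg$-valued function $A=\sum a_iY_i$ with $\tau(A)=1$ and
$A(x)\in\frg_x$ for $x\in M$.
Apply the hypothesis to $Y_i$ and $a_i\Phi$, and sum over $i$. This gives
\[t_s(v\Phi)=t_s\bigl((s+b)\Phi\bigr),\]
where $b$ is smooth and the vector field $v=\sum a_iY_i$ vanishes on $M$.

Let $k\ge0$ be the largest degree of a monomial $y^\beta$ for which
the family $y^\beta t_s$ is not zero in any neighbourhood of $x_0$.
Put $\Phi=y^\beta\psi$ with $|\beta|=k$ and $\psi$ supported near $x_0$.
Since $v\psi$ vanishes on $M$, we have $t_s(y^\beta v\psi)=0$.
Also $vy^\beta$ is a combination of monomials of degree $k$
with smooth coefficients.
Hence the vector $(y^\beta t_s)_{|\beta|=k}$ is annihilated by $s-B$,
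for a smooth matrix function $B$ independent of $s$.
For $s$ in some open set, $s-B$ is invertible on a fixed neighbourhood of $x_0$.
The vector vanishes on that neighbourhood for these $s$, and so for all $s$.
This contradicts the choice of $k$.
\end{proof}

\subsection{The integral of the singular part}
We shall pass to Levi subgroups, and for this we need a slightly
more general setting. A \emph{datum} consists of
\begin{itemize}
\item a connected reductive $F$-group $\bG$, a representation $V$
(not necessarily faithful), a $\Z$-lattice $\Lambda\subset V$,
an arithmetic subgroup $\Gamma$ preserving it, and a height;
\item real linear forms $\tau,\kappa$ on $\fra$ which factor through
$H\mapsto H_G$, and a subspace $\frb\subset\fra_G$ which acts trivially on $V$
and is annihilated by $\tau$ and $\kappa$;
\item a closed $\bG$-stable $F$-subvariety $S\subset V$, and $D\in Z(\frg)$.
\end{itemize}
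We put
$e(\lambda)=\kappa(\lambda)+\tr(\lambda|V_+(\lambda))-\tr(\lambda|\frg_+(\lambda))$,
and impose two conditions for all $\lambda\in\fra^+$:
\begin{itemize}
\item[(D1)] if $\tau(\lambda)\le0$, then $S\cap V_{\ge0}(\lambda)$ is stable
under translation by $V_+(\lambda)$;
\item[(D2)] if $\tau(\lambda)\ne0$ or $e(\lambda)>0$, then $J_\lambda D=0$.
\end{itemize}
Now $\lambda$ is called critical if $\tau(\lambda)=e(\lambda)=0$.
The formula $\chi_s(g)=\exp((\kappa-s\tau)(H_0(g)))$ defines a character
of $G$. Correspondingly, $\tau$ and $\kappa$ extend to characters of $\frg$.
For a bounded function $w$ of compact support, put
\[I(\Phi,s;w)=\int_{G/\Gamma e^\frb}\theta^S_{D\Phi}(g)\chi_s(g)w(g)\,dg.\]

The original situation is a datum with $\tau=\tr$, $\kappa=0$ and $\frb=0$,
by Lemma \ref{lem:Cone} and Proposition \ref{prop:Operator}.
There $S$ may be either the null cone or the whole space $V$.

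By Lemma \ref{lem:Poisson}(1), in the coordinates of (R1) we have
\begin{equation}\label{eq:Trivial}
|\theta^S_{D\Phi}\chi_s|\,dg\ll e^{e(H)-\re(s)\tau(H)}\,dk\,dH\,dp.
\end{equation}
Divide $\fra^+$ into pointed polyhedral cones on which no weight of $V$
changes sign, and again call the generators of their extreme rays edges.

\begin{lem}\label{lem:Directions}
Suppose that $\re s>e(\mu)/\tau(\mu)$ for all edges with $\tau(\mu)>0$,
or that $S=V$. Then every nonzero $\lambda\in\fra^+$ satisfies one of
the following.
\begin{itemize}
\item[\rm(a)] In the coordinates of {\rm(R1)}, $\theta^S_{D\Phi}=O(e^{-m\|H\|})$
for all $m$, when $H$ is in a conical neighbourhood of $\lambda$.
\item[\rm(b)] $e(\lambda)-\re(s)\tau(\lambda)<0$.
\item[\rm(c)] $\lambda$ is a positive combination of critical edges of
one cone, and so is critical.
\end{itemize}
\end{lem}
\begin{proof}
Write $\lambda$ as a positive combination of edges $\mu\preceq\lambda$
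of one cone. Suppose that one of them has $\tau(\mu)<0$,
or $\tau(\mu)=0<e(\mu)$, or that $S=V$ and $\tau(\mu)>0$.
Then Lemma \ref{lem:Poisson}(2) applies to $\mu$. Its main term vanishes,
since $J_\mu((D\Phi)^g)=J_\mu D(\Phi^g)=0$. This is (a).
Otherwise every $\mu$ satisfies $e(\mu)-\re(s)\tau(\mu)\le0$,
with equality only if $\mu$ is critical.
\end{proof}

Below, a quantity is \emph{negligible} if it is $O(R^{-m})$ for every $m$,
with a constant which is a continuous seminorm of $\Phi$.
We require uniformity for $s$ in compact sets and, for fixed $\delta$,
in the $\delta$-flat functions involved.

\begin{prop}\label{prop:Main}
There is $\sigma_0$, depending only on $\bG,V,\tau,\kappa$ and equal to
$-\infty$ when $S=V$, such that the following hold for $\re s>\sigma_0$.
Let $\zeta$ and $\eta$ be $\delta$-flat.
\begin{enumerate}
\item Suppose that all points of $S(F_\R)\cap V_0(\lambda)$ are conical,
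for every critical $\lambda\in\fra^+\setminus\frb$.
If $\zeta$ vanishes within distance $\delta$ of $\frb$, then
$I(\Phi,s;\zeta_R)$ is negligible.
So is $I(\Phi,s;\zeta_R\cdot(\eta_R)^{g_0})$ for each fixed $g_0\in G$.
\item If all points of $S(F_\R)$ are conical, then $I(\Phi,s;\zeta_R)$
is negligible, with no further condition on $\zeta$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $\dim\fra/\frb$, proving (1) and then (2).
When the dimension is zero, (1) is trivial.
The Levi data which occur below involve only finitely many possibilities for
the group, the representation and the linear forms.
We take $\sigma_0$ large enough for all of them and for
Lemma \ref{lem:Directions}.

\smallskip
\emph{Step 1: localization.}
The part of $\fra^+$ relevant to (1) is compact modulo $\frb$,
and does not meet $\frb$. By Lemma \ref{lem:Flat}, it can be covered by the
interiors of finitely many flat neighbourhoods of points $\lambda\perp\frb$,
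as small as we please. Making them disjoint and decreasing $\delta$,
we may assume that $\zeta$ is supported in one such neighbourhood $\Omega$.
We choose $\Omega$ of radius less than half the original $\delta$.
In cases (a) and (b) of Lemma \ref{lem:Directions}, the integral is
exponentially small in $R$, by (\ref{eq:Trivial}) in the second case.
So let $\lambda$ be critical.

\smallskip
\emph{Step 2: the Levi datum.}
Let $P=LN$ have Lie algebra $\frg_{\ge0}(\lambda)$.
Take the group $L$, the arithmetic subgroup $\Gamma_L$, the restricted height,
and the representation $V_0=V_0(\lambda)$.
The lattice is the projection of $\Lambda\cap V_{\ge0}(\lambda)$ to $V_0$.
Keep $\tau$, take $D_L$ from (\ref{eq:Descent}), and put
\begin{gather*}
S_L=S\cap V_0,\qquad\frb_L=\frb+\R\lambda,\\
\kappa_L(H)=\kappa(H)+\tr\bigl(H|V_+(\lambda)\bigr)-\tr\bigl(H|\frg_+(\lambda)\bigr).
\end{gather*}
Note that $\kappa_L(\lambda)=e(\lambda)=0$.
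If $\mu$ is dominant for $L$ and $\eps>0$ is small, then
$\lambda+\eps\mu\in\fra^+$, and
\[\tau(\lambda+\eps\mu)=\eps\tau(\mu),\qquad e(\lambda+\eps\mu)=\eps e_L(\mu),
\qquad J_{\lambda+\eps\mu}=J^L_\mu J_\lambda.\]
As $J_\lambda$ is onto, (D1) and (D2) pass to $L$, and we have a datum.
If $S=V$, then $S_L=V_0$.

For $x\in V_0$, the algebra $\frg_x$ is stable under $\ad\lambda$,
and $\tau$ vanishes on $\frg_\pm(\lambda)$.
So a point of $V_0$ which is conical for $G$ is conical for $L$.
By induction, (2) holds for this datum.

\smallskip
\emph{Step 3: proof of {\rm(1)}.}
Suppose that $(g,P')$ is reduced and $H(g,P')/R\in\Omega$.
The simple roots outside $\Delta^P$ are then $\gg R$ at $H(g,P')$.
By (R2), the conjugate of $P$ containing $P'$ is determined by $g$.
Conversely, a pair with $H(g,P')/R\in\Omega$ is reduced as soon as it satisfies
the inequalities for $\alpha\in\Delta^P$.
Hence the integral unfolds to a finite sum, over the $\Gamma$-classes of
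conjugates of $P$, of integrals over $G$ modulo $e^\frb$ and
the stabilizer in $\Gamma$ of the conjugate.
After conjugating $\Lambda$, $\Gamma$ and the height by an element of $\bG(F)$,
we need only treat the term of $P$ itself.

Write $g=kln$ with $k\in\mathcal K$, $l\in L$, $n\in N$.
Near $\lambda$ the chambers and faces of $G$ and of $L$ coincide.
So $\zeta$ is flat for $L$, with a smaller $\delta$,
and the weight $\zeta_R(g)$ becomes the corresponding function
$\zeta_R^L(l)$. If the factor $(\eta_R)^{g_0}$ is present,
then by (F2) and the choice of $\Omega$ it equals
\[\eta\Bigl(\bigl(H(l,P')_P+H_0(g_0k)_P\bigr)/R\Bigr).\]
For fixed $k$ this depends only on $H(l,P')_P$. It can therefore be absorbed
into $\zeta$ without affecting flatness for $L$.

By (D1) and Lemma \ref{lem:Poisson}(2) with $\mu=\lambda$, we may replace
$\theta^S_{D\Phi}(kln)$, with a negligible error, by a constant multiple of
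\[\bigl|\det(l|V_+(\lambda))\bigr|^{-1}\,\theta^{S_L}_{D_LJ_\lambda(\Phi^k)}(l).\]
This is independent of $n$, and $N/(\Gamma\cap N)$ is compact.
The determinant, the factor $|\det(\Ad l|\frn)|$ of the Haar measure,
and $\chi_s$ together give the character of the Levi datum.
Apart from the weight, the integrand is invariant under $e^{\R\lambda}$.
Integration along this group replaces $\zeta$ by $R\zeta'$, where
$\zeta'(H)=\int_\R\zeta(H+t\lambda)\,dt$.
Up to a bounded factor, $\zeta'$ is flat for $L$ and $\frb_L$,
uniformly in $\zeta$ and $k$. We are left with a constant multiple of
\[R\int_{\mathcal K}I_L\bigl(J_\lambda(\Phi^k),s;\zeta'_R\bigr)\,dk,\]
which is negligible by Step 2.

\smallskip
\emph{Step 4: proof of {\rm(2)}.}
Let $\eta$ be the characteristic function of the flat convex set
$\{H\in\Pi\mid\dist(H_G,\frb)\le1\}$.
The function $\zeta(H)-\zeta(H_G)\eta(H)$ vanishes near $\frb$,
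so (1) applies to half of it.
It therefore suffices to show that $\|m_R\|$ is negligible.
Here $m_R$ is the push-forward of $\theta^S_{D\Phi}\chi_s\eta_R\,dg$
to $\fra_G/\frb$ under $g\mapsto H_0(g)_G$, and $\|\cdot\|$ is the total
variation.

We may multiply a flat function by any Borel function of $H_G$ bounded by $1$.
Hence (1) shows that $\|m_R-m_{R'}\|$ is negligible for $R\le R'\le2R$.
So $m_R$ converges to a measure $m$, and $\|m_R-m\|$ is negligible.
It remains to prove that the Fourier transform of $m$ vanishes.
Its value at $\nu\in(\fra_G/\frb)^*$ is
\[t_s(\Phi)=\lim_{R\to\infty}I(\Phi,s;\psi\eta_R),\qquad
\psi(g)=e^{i\nu(H_0(g)_G)}.\]
This is a holomorphic family of tempered distributions supported on $S(F_\R)$.

Left translation by $g_0$ changes heights by $O(1)$. Thus for large $R$,
\[(\eta_R)^{g_0}=\eta_{R/2}+(\eta_{2R}-\eta_{R/2})\cdot(\eta_R)^{g_0}.\]
By (1), the second term contributes nothing to the limit.
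So $\eta_R$ may be replaced by $(\eta_R)^{g_0}$ in the definition of $t_s$.
A change of variables now gives
$t_s(\Phi^{g_0})=(\chi_s\psi)(g_0)^{-1}t_s(\Phi)$.
By Lemma \ref{lem:Vanishing}, $t_s=0$.
\end{proof}

\begin{thm}\label{thm:Singular}
Let $\bG\subset\GL(V)$ be a connected reductive group containing the scalars,
whose null cone satisfies {\rm(C)}.
Then for all $\Lambda$ and $\Phi$, and for $\re s$ large,
\[\lim_{R\to\infty}\int_{X_R}D_s\Eh^S(g\Lambda,s;\Phi)\,dg=0.\]
\end{thm}
\begin{proof}
Let $\eta$ be the characteristic function of the set
\[\{H\in\Pi\mid\dist(H_G,\R\one)\le1,\ |\tr H|\le C\},\]
with $C$ large. By (\ref{eq:Mellin}), the integral over $X_R$ is
$\vol(\Lambda)^sI(\Phi,s;\eta_R)$ plus the contribution of $|\tr H|>CR$.
In that region $H$ is close to one of the directions $\pm\one$.
Near $-\one$ we use Lemma \ref{lem:Poisson}(2) and $D\Phi(0)=0$.
Near $\one$ we use (\ref{eq:Trivial}) with $\re s>1$.
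So this contribution tends to $0$.

For $x\in S(F_\R)$ and an infinite place $v$, (C) gives an element of
the Lie algebra of $\bG(F_v)$ which annihilates $x_v$ and has $F_v$-trace $1$.
Hence $x$ is conical, and Proposition \ref{prop:Main}(2) applies.
\end{proof}

\section{Hecke's integral formula for prehomogeneous vector spaces}
From now on, except where the contrary is stated, $(\bG,V)$ is a regular
prehomogeneous vector space satisfying (A).

\subsection{The zeta function}
The trace form of $V$ is nondegenerate on the Lie algebra of every reductive
subgroup of $\GL(V)$. We use it to identify the Lie algebra of $\bG$ with its dual.
Let $d_x$ be the map $Y\mapsto Yx$ from this Lie algebra to $V$, and put
$f(x)=\det_F(d_x\circ{}^td_x)$ with respect to a basis of $V$.
Then $f(gx)=\det_F(g)^2f(x)$. Moreover, $f(x)\ne0$ if and only if $d_x$ is onto
and the trace form is nondegenerate on its kernel.
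This happens exactly on the open orbit.
Hence the null cone $S$ is the complement of the open orbit, as in \S1.

Put $\N(x)=\prod_{v|\infty}|f(x_v)|_v^{1/2}$, so that $\N(gx)=|\det g|\,\N(x)$.
Let $V_1,\dots,V_r$ be the $G$-orbits in $\{x\in V_\R\mid\N(x)\ne0\}$.
For $x\in\Lambda\cap V_i$, choose the Haar measure on $G_x$ which induces
$dy/\N(y)$ on $G/G_x=V_i$.

\begin{defn}
We put
\begin{gather*}
\zeta_i(s,\Lambda)=\sum_{x\in\Gamma\backslash(\Lambda\cap V_i)}
\frac{\vol(G_x/\Gamma_x)}{\N(x)^s},\qquad
\gamma_i(s;\Phi)=\int_{V_i}\Phi(y)\N(y)^{s-1}dy,\\
\xi(s,\Lambda;\Phi)=\vol(\Lambda)^s\sum_{i=1}^r\gamma_i(s;\Phi)\,\zeta_i(s,\Lambda).
\end{gather*}
\end{defn}

The $\zeta_i$ are the Dirichlet series of Sato and Shintani \cite{SS}.
Unfolding gives
\begin{equation}\label{eq:Unfold}
\xi(s,\Lambda;\Phi)=\vol(\Lambda)^s\int_{G/\Gamma}
\theta_\Phi^{V\setminus S}(g)\,|\det g|^s\,dg.
\end{equation}

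\begin{lem}\label{lem:Convergence}
Let $\lambda\in\fra^+$ be nonzero, with $V_{\ge0}(\lambda)\not\subset S$.
Then either $\tr\lambda>0$, or $\tr\lambda=0$ and $e(\lambda)<0$.
The sum and the integral in {\rm(\ref{eq:Unfold})} converge absolutely
for $\re s$ large.
\end{lem}
\begin{proof}
By Lemma \ref{lem:Cone}, $\tr\lambda\ge0$. If $\tr\lambda=0$, the same lemma
gives a rational $x\in V_0(\lambda)\setminus S$.
Then $V_\R\cong\frg/\frg_x$ as $\lambda$-modules, so that
$e(\lambda)=-\tr(\lambda|\frg_x\cap\frg_+(\lambda))\le0$.
If equality holds, then $\lambda$ is central in the reductive algebra $\frg_x$.
The smallest split subtorus whose cocharacters span a space containing $\lambda$
is then central in $\bG_x^\circ$. This contradicts (A).

Near a direction $\lambda$ with $V_{\ge0}(\lambda)\subset S$, the proof of
Lemma \ref{lem:Poisson}(2) bounds $\sum_{x\in\Lambda\setminus S}|\Phi(gx)|$ by
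$O(e^{-m\|H\|})$. Any other $\lambda$ is a positive combination of edges
$\mu\preceq\lambda$, and these satisfy
$V_{\ge0}(\mu)\supset V_{\ge0}(\lambda)\not\subset S$.
By the first assertion, $e(\mu)-\re(s)\tr\mu<0$ for all such edges when
$\re s$ is large. Lemma \ref{lem:Poisson}(1) completes the proof.
\end{proof}

\subsection{Hecke's integral formula}
\begin{thm}\label{thm:HIF}
Assume {\rm(A)} and {\rm(C)}.
For every $O_F$-lattice $\Lambda$ and every $\Phi\in\cS(V_\R)$,
the function $p(s)\xi(s,\Lambda;\Phi)$ is entire, and
\begin{equation}\label{eq:HIF}
p(s)\,\xi(s,\Lambda;\Phi)=\lim_{R\to\infty}\int_{X_R}D_s\Eh(g\Lambda,s;\Phi)\,dg
\end{equation}
locally uniformly on $\C$.
If no edge is critical, the integral converges absolutely over $X$.
If $\Phi$ vanishes on $S(F_\R)$, then the formula holds, with absolute
convergence, even without {\rm(C)}.
\end{thm}
\begin{proof}
Consider the datum in which the subvariety is the whole of $V$,
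and let $\eta$ be as in the proof of Theorem \ref{thm:Singular}.
As before, the integral over $X_R$ differs from
$\vol(\Lambda)^sI(\Phi,s;\eta_R)$ by the contribution of the directions near
$\pm\one$. This time Lemma \ref{lem:Poisson}(2) shows that the contribution is
negligible for all $s$.

If $\lambda\ne0$ is critical, then $V_{\ge0}(\lambda)\subset S$ by
Lemma \ref{lem:Convergence}. So all points of $V_0(\lambda)$ are conical.
By Proposition \ref{prop:Main}(1), $I(\Phi,s;\eta_{R'}-\eta_R)$ is negligible
for $R\le R'\le2R$ and all $s$.
Hence the limit in (\ref{eq:HIF}) exists locally uniformly, and is entire.

Now let $\re s$ be large, and write
$\theta_{D\Phi}=\theta^S_{D\Phi}+\theta^{V\setminus S}_{D\Phi}$.
The first term contributes $0$, by Theorem \ref{thm:Singular}.
The second contributes $\xi(s,\Lambda;D\Phi)$, by (\ref{eq:Unfold}) and
dominated convergence. We also see from (\ref{eq:Unfold}) that
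$\xi(s,\Lambda;Y\Phi)=s\tr(Y)\,\xi(s,\Lambda;\Phi)$ for $Y\in\frg$.
Hence $\xi(s,\Lambda;D\Phi)=p(s)\xi(s,\Lambda;\Phi)$,
which proves (\ref{eq:HIF}).

If no edge is critical, case (c) of Lemma \ref{lem:Directions} does not occur,
and $\theta_{D\Phi}|\det|^s$ is integrable over $G/\Gamma$.
Finally, if $\Phi$ vanishes on $S(F_\R)$, so does $D\Phi$. Then
$\theta_{D\Phi}=\theta_{D\Phi}^{V\setminus S}$, and this decreases rapidly
near every critical $\lambda\ne0$, because $V_{\ge0}(\lambda)\subset S$.
We again have integrability for all $s$, and there is no singular part.
\end{proof}

\begin{rem}
If $\bG$ is anisotropic modulo the scalars, the edges are $\pm\one$.
Then $X$ is compact and $D_s=p(s)$, so that $\xi=\int_X\Eh$.
Take $(\bG,V)=(K^\times,K)$, $\Lambda=\frA$ and a Gaussian $\Phi$.
This gives (\ref{eq:Classical}).
For $[K:F]=2$, let $U_{K/F}$ be the group of units of relative norm one.
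Passing to the covering $K_\R^\times/T_FU_{K/F}\to X$, of degree
$[U_K:U_FU_{K/F}]$, and changing the variable by $u\mapsto u/u'$
(where $u'$ is the conjugate over $F$), we obtain the form
in which the main theorem of \cite{Yamamoto} is stated.
\end{rem}

\begin{rem}
Critical edges do occur for irreducible spaces.
An example is given by split $\mathrm{SO}_8\times\GL_8$ acting on $8\times8$
matrices, with $\lambda=\bigl((1,1,1,0),(1,0,\dots,0,-1)\bigr)$.
Here $\tr\lambda=0$ and $e(\lambda)=26-12-14=0$.
\end{rem}

\subsection{Spaces satisfying (C)}
Condition (C) is geometric, so in this subsection we work over $\C$.
A space is of \emph{parabolic type} if $V=\frs_1$ and $\bG$ has the image of
$\frs_0$ as its Lie algebra, for a $\Z$-graded semisimple Lie algebra
$\frs=\bigoplus\frs_j$.

\begin{prop}\label{prop:Cases}
Condition {\rm(C)} holds in the following cases.
\begin{enumerate}
\item $\bG\cap\SL(V)$ has finitely many orbits on the null cone
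(no open orbit is needed here).
\item $(\bG,V)=(B^\times,B)$, for a semisimple algebra $B$.
\item $(\bG,V)$ is regular and of parabolic type.
\item $(\bG,V)$ is regular and irreducible.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The scalars form a connected group permuting these orbits,
so they preserve each of them. For $x\in S$ we thus have $x=Yx$ with
$Y\in\frg$ of trace zero. Then $\one-Y\in\frg_x$ has trace $n$.

(2) The left annihilator of a non-unit contains a nonzero idempotent,
which has positive trace on $B$.

(3) Let $x\in S$. Complete $x$ to an $\mathfrak{sl}_2$-triple $(x,h,y)$ with
$h\in\frs_0$ and $y\in\frs_{-1}$; if $x=0$, take $h=y=0$.
If $h_0$ is the grading element, then $z=2h_0-h$ centralizes the triple.
Let $d_j(i)$ be the dimension of the subspace of $\frs$ on which $\ad z=j$
and $\ad h=i$. The Killing form and the theory of $\mathfrak{sl}_2$ give
$d_j(i)=d_{-j}(i)=d_j(-i)$, and $d_j(i)\ge d_j(i+2)$ for $i\ge0$.
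Since $\frs_1$ is the sum of the subspaces with $i+j=2$, we have
\[\tr(z|\frs_1)=\sum_{j>0}j\bigl(d_j(j-2)-d_j(j+2)\bigr),\]
and each term is nonnegative. On the other hand, the cokernel of
$\ad x\colon\frs_0\to\frs_1$ has dimension
$\sum_{j\ge2}(d_j(j-2)-d_j(j))$. This is positive because $x\in S$.
So $z$ has positive trace.

(4) First consider $H\times\GL_m$ acting on $\Hom(\C^m,M)$,
where $H\subset\SL(M)$ is semisimple with Lie algebra $\frh$.
The trace vanishes on $\frg_x$ if and only if it factors through
$Y\mapsto Yx$. This means that there is $y\in\Hom(M,\C^m)$ with $yx=1$ and
$\tr(Yxy)=0$ for all $Y\in\frh$.
Then $xy$ lies in the set $\mathcal P_m(M)$ of projectors of rank $m$ on $M$
which are orthogonal to $\frh$.
If the space is regular and $x\notin S$, such a $y$ exists because $f(x)\ne0$,
and it is unique because $\frg x=V$.
Hence (C) holds if and only if $\mathcal P_m(M)$ is a single $H$-orbit.
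The map $\pi\mapsto1-{}^t\pi$ is an equivariant bijection from
$\mathcal P_m(M)$ to $\mathcal P_{\dim M-m}(M^*)$.
Therefore (C) is invariant under castling transforms.

By Sato and Kimura \cite[\S7]{SK}, every regular irreducible space is castling
equivalent to one of 29 regular reduced types.
Each of these is of parabolic type, or appears in the following list:
\begin{itemize}
\item[(i)] $H\times\GL_m$ with $\dim M=m$;
\item[(ii)] $G_2\times\GL_m$ with $\dim M=7$ and $m\le2$, or
$\Spin_7\times\GL_m$ with $\dim M=8$ and $m\le3$;
\item[(iii)] $\Spin_9\times\GL_1$ or $\Spin_{11}\times\GL_1$, on the spin module.
\end{itemize}
In (i), $\mathcal P_m(M)$ is a point.
In (iii), the spin group has finitely many orbits on $S$ by Igusa \cite{Igusa},
so (1) applies.

In (ii), $M$ carries an invariant quadratic form, and $S$ is defined by the Gram
determinant of $x$. The orthogonal complement of $\frh$ in $\mathfrak{so}(M)$
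is the $7$-dimensional module. It acts on $M$ by the cross product for $G_2$,
and by Clifford multiplication for $\Spin_7$.
Its isotropic elements are nilpotent, and the others have rank $6$ and $8$
respectively. Let $\pi\in\mathcal P_m(M)$, with adjoint $\pi^*$.
Then $\pi-\pi^*$ lies in this complement and has rank at most $2m$,
so it is nilpotent. A vector $u$ in the radical of the image of $\pi$
satisfies $(\pi-\pi^*)u=u$, and hence is zero.
Thus the trace vanishes on $\frg_x$ only if the Gram determinant of $x$
is nonzero.
\end{proof}

\subsection{Examples and a counterexample}
\begin{ex}
Let $B$ be a semisimple $F$-algebra and $\frA\subset B$ an $O_F$-lattice.
Then $\Gamma$ is the unit group of the left order of $\frA$, and (A) holds
since the generic stabilizer is trivial.
The edges are, up to sign, idempotents in the simple factors of $B$,
so none is critical.
Let $\N(x)$ now denote the absolute determinant of left multiplication by $x$,
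and use the Haar measure $dy/\N(y)$ on $B_\R^\times$. Then the continuation of
\[p(s)\vol(\frA)^s\int_{B_\R^\times}\Phi(y)\N(y)^{s-1}dy
\sum_{x\in\Gamma\backslash(\frA\cap B^\times)}\N(x)^{-s}\]
equals the absolutely convergent integral
$\int_XD_s\Eh(u\frA,s;\Phi)\,du$ for all $s$.
For commutative $B$, this covers all maximal tori of $\GL_n$.
\end{ex}

\begin{ex}
Let $F=\Q$, let $\Lambda$ be the lattice of integral binary cubic forms,
and take an $\mathrm O(2)$-invariant Gaussian $\Phi$.
Then $\Eh$ is a function $\Eh(z,s)$ on the upper half plane,
namely the Epstein zeta function of a lattice of rank four.
Besides $\pm\one$ there are four edges, none of them critical.
Let $\Delta_z=y^2(\partial_x^2+\partial_y^2)$ and
\[q_s(t)=\prod_{a\in\{6s,\;2s+1,\;3-2s,\;6-6s\}}\bigl(t-a(a-1)\bigr).\]
With a suitable normalization of the Haar measure, Theorem \ref{thm:HIF} reads
\[q_s(0)\,\xi(s,\Lambda;\Phi)=\int_{\SL_2(\Z)\backslash\mathbb H}
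q_s(\Delta_z)\Eh(z,s)\,\frac{dx\,dy}{y^2}.\]
The poles $s=1$ and $s=5/6$ found by Shintani \cite{Shintani} appear as
the zeros of the factor of $q_s(0)$ with $a=6-6s$.
\end{ex}

Finally we show that (C) cannot be omitted from Theorem \ref{thm:HIF}.
Let $F=\Q$, and let $\bG=\SL_2\times\GL_1\times\GL_1$ act on
$V=\Q^2\oplus\Q^2\oplus\Q$ by
\[(h,a,b)(v,w,z)=(a\,hv,\ b\,hw,\ az).\]
The action is faithful, contains the scalars, and is simply transitive on the set
$\det(v,w)z\ne0$. So the space is regular and satisfies (A).
But the singular point $x_0=((1,0),(1,0),1)$ has a unipotent stabilizer $N$.

\begin{prop}\label{prop:Counter}
Let $\Lambda=\Z^5$ and $\Phi=\phi_1(|v|)\phi_2(|w|)\phi_3(|z|)$,
where $\phi_i\in C_c^\infty(\R_{>0})$ and $\int\phi_1(r)\,dr=0$.
Let $\tilde\phi_i$ be the Mellin transform of $\phi_i$.
For $\re s$ large, $D_s\Eh$ is integrable over $X$, and
\begin{multline*}
\int_XD_s\Eh(g\Lambda,s;\Phi)\,dg-p(s)\xi(s,\Lambda;\Phi)\\
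=c\,p(s)\,\zeta(2-2s)\zeta(2s)\zeta(5s-2)\,
\tilde\phi_1(2-2s)\tilde\phi_2(2s)\tilde\phi_3(5s-2),
\end{multline*}
where $c>0$ and $\zeta$ is Riemann's zeta function.
\end{prop}
\begin{proof}
By Lemma \ref{lem:Convergence}, we must show that
$\theta^S_{D\Phi}|\det|^s$ is integrable over $G/\Gamma$,
and compute its integral.
The singular points in the support of $\Phi$ lie on the orbit
\[Gx_0=\{(Au,Bu,C)\mid u\in\R^2,\ |u|=1,\ ABC\ne0\}\cong G/N.\]
Functions on it which are invariant under $\mathrm{SO}(2)\times\{\pm1\}^2$
depend only on $|A|,|B|,|C|$, and $Z(\frg)$ acts on them by polynomials
in the three Euler operators.
So $D\Phi$ restricts to a function $\psi(|A|,|B|,|C|)$ which is
a finite sum of products of Euler derivatives of the $\phi_i$.
In particular $\int_0^\infty\psi\,dA=0$.
By Poisson summation, $\sum_{m\ge1}\psi(mA,B,C)$ decreases rapidly as $A\to0$.

The relevant lattice points are $(mu,nu,z)$, where $u\in\Z^2$ is primitive
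and taken up to sign, and $m,n,z$ are nonzero integers.
We unfold the sum over $u$ against $\SL_2(\R)/\SL_2(\Z)$.
Since $|\det g|=|a|^3|b|^2$, the integral becomes a positive multiple of
\[\int_{\R_{>0}^3}\Bigl(\sum_{m,n,z\ge1}\psi(amr,bnr,az)\Bigr)
r^2a^{3s}b^{2s}\,\dtimes r\,\dtimes a\,\dtimes b.\]
Put $(A,B,C)=(ar,br,a)$. Then $r^2a^{3s}b^{2s}=A^{2-2s}B^{2s}C^{5s-2}$.
So, with the sum kept inside, the integral converges absolutely for $\re s>1$,
and it equals
\[\zeta(2-2s)\zeta(2s)\zeta(5s-2)\,\tilde\psi(2-2s,2s,5s-2).\]
The same substitution identifies the last factor, up to a constant, with
$\int_{G/N}D\Phi(gx_0)|\det g|^s\,dg$.
This is $p(s)$ times the corresponding integral of $\Phi$.
\end{proof}

\end{document}
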